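\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\End}{End}
\newcommand{\bt}{\bar\theta}
\newcommand{\bv}{\bar v}
\newcommand{\bw}{\bar w}
\newcommand{\fa}{\mathsf a}
\newcommand{\fe}{\mathsf e}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}[section]

\begin{document}

\begin{center}
{\LARGE\bf Bethe vectors of $\mathfrak{gl}(m|n)$-invariant open chains\\[4pt] with non-commuting boundaries}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{8mm}

\begin{abstract}
We study $\mathfrak{gl}(m|n)$-invariant open spin chains whose two boundary matrices do not commute. For all $m$ and $n$ we construct Bethe vectors, which are regular in the homogeneous limit. The nested Bethe equations contain one inhomogeneous Baxter equation for each angle between the boundaries. For non-degenerate boundaries and generic inhomogeneities we prove that these vectors form an eigenbasis of the transfer matrix.
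\end{abstract}

\section{Introduction}

Belliard and Slavnov \cite{BS} noticed that the algebraic Bethe ansatz survives a conjugation of a $2\times2$ monodromy matrix by a constant matrix. The diagonal entries of the twisted matrix do not preserve the line spanned by the vacuum $\Omega$. The defect, however, is a multiple of the creation operator,
\begin{equation}\label{idea}
A(z)\Omega=a(z)\Omega-\kappa B(z)\Omega,\qquad D(z)\Omega=d(z)\Omega+\kappa B(z)\Omega ,
\end{equation}
and one can still compute with products of the operators $B$. The same mechanism underlies the modified algebraic Bethe ansatz \cite{BC,ABGP}, which treats rank one models without $U(1)$ symmetry. Here we use it to find eigenvectors of open chains of arbitrary rank.

To describe the problem, let $V=\mathbb C^{m|n}$ and consider the Hamiltonian
\begin{equation}\label{Ham}
H=2\sum_{j=1}^{L-1}P_{j,j+1}+\frac{E_1}{\xi}+\frac{E'_L}{\xi'},\qquad E^2=E'^2=1,
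\end{equation}
on $V^{\otimes L}$. Here $P$ is the graded permutation, and $E$, $E'$ are even matrices. This model is integrable \cite{Skl,AACDFR}. Diagonal $E$ and $E'$ are the domain of the usual nested Bethe ansatz \cite{BR}. In general, the relative position of $E$ and $E'$ is described by up to $\lfloor m/2\rfloor+\lfloor n/2\rfloor$ angles, and each angle destroys one $U(1)$ symmetry.

The case of one angle is well understood. For $\mathfrak{gl}_2$, the eigenvalues obey an inhomogeneous Baxter equation \cite{CYSW1,KMN}, and the eigenvectors were found in \cite{BC,ZLC}. Bethe states are also known for the $t$-$J$ model \cite{tJ1,tJ2} and for a trigonometric $su(3)$ chain \cite{SU3}. There one performs an ordinary Bethe ansatz step and meets the angle only at the last level of nesting.

Much less is known for several angles. Nested inhomogeneous $T$-$Q$ relations for the eigenvalues were obtained from functional identities for $su(n)$ in \cite{CYSW2} and for $su(2|2)$ in \cite{Xu}. Maillet and Niccoli \cite{MN} built a basis of separated variables for inhomogeneous $\mathfrak{gl}_n$ chains, and used it to characterize the spectrum for $n=2,3$. As far as we know, Bethe vectors have not been constructed for any chain with more than one angle.

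We construct them for all $m$ and $n$ and for any number of angles (theorem~\ref{T-main}). The only assumption on the boundaries is that $EE'$ is diagonalizable, which holds for all Hermitian $E$ and $E'$. The eigenvalues come out in the general shape proposed in \cite{CYSW2}, although we do not claim that the two parametrizations coincide. We then prove completeness for generic inhomogeneities, provided $EE'$ has a simple spectrum and satisfies a few explicit inequalities (theorem~\ref{T-compl}). These inequalities are automatic in the Hermitian case.

The idea is to give up the single vacuum and the single twist. The space $V$ splits into blocks of dimension one or two that are invariant under both boundaries. Every two-dimensional block receives its own twist \eqref{idea} and its own vacuum. The blocks are then glued by matrix-valued excitations, whose scattering and reflection matrices we determine. The gluing formula is a version of the generalized Bethe hypothesis of Yang and Sutherland \cite{Yang,Suth}. Matrix-valued excitations were used earlier for orthogonal chains and twisted Yangians \cite{Res,GMR}.

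Section~\ref{S-chain} fixes the notation and reduces the spectral problem to transport operators. Section~\ref{S-block} treats a single block. The nested vectors are built in section~\ref{S-nest}, and their completeness is proved in section~\ref{S-compl}. The longest computation is placed in appendix~\ref{A-proof}.

\section{Open chain}\label{S-chain}

All tensor products are graded and all operators are even. We put $d=m+n\ge2$ and $N=\str 1=m-n$. Later $V$ will be replaced by its subspaces. Then $N$ means the superdimension of the subspace, while $d$ keeps its value. Let
\[
R(z)=z+P,\qquad K(z)=\xi+zE,\qquad K'(z)=\xi'+zE',\qquad K^+(z)=\hat\xi'+(z+\tfrac N2)E',
\]
where $\hat\xi=\xi-\frac12\str E$ and $\hat\xi'=\xi'-\frac12\str E'$. The monodromy matrix and the transfer matrix are
\begin{equation}\label{mon}
\begin{aligned}
\mathcal U_0(z)&=R_{0L}(z-\theta_L)\cdots R_{01}(z-\theta_1)\,K_0(z)\,R_{01}(z+\theta_1)\cdots R_{0L}(z+\theta_L),\\
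t(z)&=\str_0K_0^+(z)\,\mathcal U_0(z).
\end{aligned}
\end{equation}
The operators $t(z)$ commute with each other \cite{Skl,AACDFR}. If all $\theta_j=0$, then \eqref{Ham} is the logarithmic derivative of $t(z)/(2z+N)$ at $z=0$.

A bar denotes a set, for instance $\bt=\{\theta_1,\dots,\theta_L\}$, and $\pm\bt$ consists of all $\theta_j$ and $-\theta_j$. We write
\[
q(z)=\prod_{j=1}^L(z^2-\theta_j^2),\qquad \tau(z)=\frac{t(z)}{z(2z+N)q(z)},\qquad G=EE'.
\]
If $a\in\pm\bt$ is fixed, then $\prod'_b$ runs over the elements $b\in\bt$ other than $\pm a$. The same convention applies to other sets. We call $\bt$ {\it regular} if
\begin{equation}\label{reg}
\theta_i\pm\theta_j\notin\{0,1,-1\}\quad(i\ne j),\qquad 2\theta_j\notin\{0,\pm1,\dots,\pm d\},\qquad \pm\theta_j\notin\{\xi,\xi'\}.
\end{equation}

Let $\bt$ be regular. A {\it word} is a signed permutation of $(\theta_1,\dots,\theta_L)$. We label the factors of $V^{\otimes L}$ by letters rather than by positions, so that $\theta_j$ and $-\theta_j$ refer to the same factor. Three kinds of {\it moves} change a word, and each carries an operator:
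\begin{equation}\label{moves}
\begin{aligned}
&\text{exchange}&(\dots,a,b,\dots)&\to(\dots,b,a,\dots):&&R_{ab}(a-b)/(a-b+1),\\
&\text{left reflection}&(-a,\dots)&\to(a,\dots):&&K_a(a)/(\xi+a),\\
&\text{right reflection}&(\dots,a)&\to(\dots,-a):&&K'_a(a)/(\xi'+a).
\end{aligned}
\end{equation}
Unitarity, the Yang--Baxter equation and the reflection equation say that the first two kinds satisfy the Coxeter relations of the group of signed permutations \cite{Che}. Hence, they extend a vector $\Psi$, given on the initial word, to a well defined vector $\Psi(\mathbf a)$ on every word $\mathbf a$. By the same equations they intertwine the transfer matrices built on different words. We identify all words in this way.

For $a\in\pm\bt$, the {\it transport operator} $Y(a)$ is the right reflection applied to a word ending in $a$. In other words, it takes this letter to the right end, then to the left end, and then back. Clearly $Y(a)Y(-a)=1$, and $Y(a)\Psi=y(a)\Psi$ means that
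\begin{equation}\label{Ydef}
\frac{K'_a(a)}{\xi'+a}\,\Psi(\dots,a)=y(a)\,\Psi(\dots,-a).
\end{equation}

\begin{lemma}\label{L-PF}
Let $\bt$ be regular and $a\in\pm\bt$. Then
\begin{equation}\label{tY}
t(a)=(2a+N)(\xi+a)(\xi'+a)\,{\prod_b}'\bigl((a+1)^2-b^2\bigr)\;Y(a),
\end{equation}
and
\begin{equation}\label{PF}
\tau(z)=\frac12\str G+\frac{\xi\xi'q(1)}{z\,q(0)}-\frac{\hat\xi\hat\xi'}{z+N/2}+\sum_{a\in\pm\bt}\frac{\chi(a)Y(a)}{z-a},
\end{equation}
where $\chi(a)=\dfrac{(\xi+a)(\xi'+a)}{2a^2}\,\displaystyle{\prod_b}'\,\frac{(a+1)^2-b^2}{a^2-b^2}$.
\end{lemma}

\begin{proof}
Take a word ending in $a$, and let $\mathcal V$ be the monodromy matrix of its other letters. We have $R(0)=P$ and $2zK^+(z)+\str K^+(z)=(2z+N)K'(z)$. Therefore,
\[
t(a)=\str_0K_0^+(a)P_{0a}\mathcal V_0(a)R_{0a}(2a)=(2a+N)\,\mathcal V_a(a)K'_a(a),
\]
which is \eqref{tY}.

Now let $\mathcal W^{(j)}(z)$ be the monodromy matrix of the first $j$ sites divided by $\prod_{i\le j}(z^2-\theta_i^2)$. Multiplying out the two outer $R$-matrices we find
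\[
\str_0\mathcal W^{(j)}_0=\str_0\mathcal W_0^{(j-1)}+\frac{2z+N}{z^2-\theta_j^2}\,\mathcal W_j^{(j-1)},\qquad \str K(z)=(2z+N)\xi-2z\hat\xi .
\]
Consequently,
\[
\tau(z)=\frac1z\Bigl[\frac12\str_0E'_0\mathcal W_0^{(L)}+\hat\xi'\Bigl(\xi+\sum_{j=1}^L\frac{\mathcal W_j^{(j-1)}}{z^2-\theta_j^2}\Bigr)\Bigr]-\frac{\hat\xi\hat\xi'}{z+N/2}.
\]
The bracket has only simple poles at $\pm\bt$ and grows as $\frac z2\str G$. Since $\mathcal W^{(j)}(0)=\xi\prod_{i\le j}(1-\theta_i^{-2})$, the sum telescopes at $z=0$, and the bracket equals $\xi\xi'q(1)/q(0)$ there. The residues at $\pm\bt$ follow from \eqref{tY}.
\end{proof}

Thus, the transport operators commute and have the same joint eigenvectors as $t(z)$.

From now on we assume that $G$ is diagonalizable. Note that $EGE=G^{-1}$. If $f$ is a homogeneous eigenvector of $G$ with an eigenvalue $g\neq\pm1$, then $f$ and $Ef$ span a plane invariant under $E$ and $E'$. On the kernel of $G\mp1$ we have $E'=\pm E$. Hence,
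\begin{equation}\label{blocks}
V=V_1\oplus\dots\oplus V_\ell,
\end{equation}
where each {\it block} $V_k$ is invariant under $E$ and $E'$ and is either even ($s_k=1$) or odd ($s_k=-1$). There are two types of blocks.
\begin{itemize}
\item If $\dim V_k=1$, then $E$ and $E'$ act by signs $\epsilon_k$ and $\epsilon'_k$.
\item If $\dim V_k=2$, then $E$ and $E'$ are traceless and have no common eigenvector. The eigenvalues of $G$ are $g_k^{\pm1}$, where $g_k^2\ne1$. We put $\sigma_k=g_k+g_k^{-1}$. This is twice the cosine of the corresponding angle.
\end{itemize}

\section{A single block}\label{S-block}

In this section $V$ is one two-dimensional block, and the index $k$ is omitted. The results are essentially known \cite{BC,ZLC,KMN}, but we need them in a particular form. Our proofs combine the twist of \cite{BS} with the eigenbasis of the operator $B$ used in the separation of variables \cite{FSW}.

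We treat $V^{\otimes L}$ as an ordinary tensor power, on which $P$ acts as $s$ times the usual permutation. Choose a basis $e_1,e_2$ in which $E'=\mathrm{diag}(1,-1)$. Then $E_{12}\ne0$, and $E$ has an eigenvector $\omega=e_1+\kappa e_2$ with the eigenvalue $1$. Let
\[
\mathcal U(z)=\begin{pmatrix}A(z)&B(z)\\C(z)&D(z)\end{pmatrix},\qquad b(z)=\frac{B(z)}z,\qquad \Omega=\omega^{\otimes L}.
\]
The operator $b(z)$ is a polynomial in $z$, because $\mathcal U(0)$ is scalar. For a set $\bw$ of $L$ numbers we define
\begin{equation}\label{Phi}
\Phi(\bw)=\prod_{w\in\bw}b(w)\,\Omega,\qquad Q(z)=\prod_{w\in\bw}(z-w)(z+w+s).
\end{equation}
Put $\fa(z)=\dfrac{2z+2s}{2z+s}(z+\xi)(z+\xi')q(z+s)$. We say that $\bw$ solves the {\it Baxter equation} if there is a polynomial $\Lambda$ such that $\Lambda(0)=2s\xi\xi'q(1)$ and
\begin{equation}\label{Bax}
s\Lambda(z)Q(z)=\fa(z)Q(z-s)+\fa(-z-s)Q(z+s)+(\sigma-2)\,z(z+s)\,q(z)q(z+s).
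\end{equation}
The right hand side is invariant under $z\to-z-s$, and thus it is a polynomial in $\lambda=z(z+s)$. Its value at $\lambda=0$ is $2\xi\xi'q(1)Q(0)$. Subtract $2\xi\xi'q(1)Q(z)$ from it and divide by $\lambda$. The Baxter equation says that the result is divisible by $Q$. This amounts to $L$ polynomial equations for $\bw$, and $\Lambda$ is a polynomial in all the data.

Changing the signs of $z,\xi,\xi',\bt,\bw$ turns the case $s=-1$ into the case $s=1$, with $t$ and $\Lambda$ replaced by $-t$ and $-\Lambda$. Therefore, we give the proofs for $s=1$.

With $\hat D(z)=D(z)-A(z)/(2z+1)$ we have
\begin{equation}\label{tAD}
t(z)=\frac{2z+2}{2z+1}(z+\xi')A(z)+(\xi'-z-1)\hat D(z).
\end{equation}
We use the standard relations \cite{Skl}
\begin{equation}\label{comm}
\begin{aligned}
A(z)B(w)&=\frac{(z-w-1)(z+w)}{(z-w)(z+w+1)}\,B(w)A(z)+B(z)(\cdots),\\
\hat D(z)B(w)&=\frac{(z-w+1)(z+w+2)}{(z-w)(z+w+1)}\,B(w)\hat D(z)+B(z)(\cdots),
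\end{aligned}
\end{equation}
and $[B(z),B(w)]=0$. The dots stand for combinations of $A(w)$ and $D(w)$. We also use the crossing symmetry $t(-z-1)=t(z)$ \cite{CYSW1,MN}. Finally, $t(0)=2\xi\xi'q(1)$, and the leading term of $t(z)$ is $\sigma z^{2L+2}$.

\begin{lemma}\label{L-vac}
The diagonal entries act on $\Omega$ by
\begin{equation}\label{vac}
\begin{aligned}
A(z)\Omega&=(z+\xi)q(z+1)\Omega-\kappa B(z)\Omega,\\
\hat D(z)\Omega&=\frac{2z}{2z+1}(\xi-z-1)q(z)\Omega+\frac{2z+2}{2z+1}\,\kappa B(z)\Omega .
\end{aligned}
\end{equation}
If $\bt$ is regular, then there is a basis of covectors $\langle h|$, $h\in\{0,1\}^L$, such that
\begin{equation}\label{bspec}
\langle h|b(z)=E_{12}\prod_{j=1}^L(z-z_j)(z+z_j+1)\,\langle h|,\qquad z_j=\theta_j-h_j.
\end{equation}
\end{lemma}

\begin{proof}
Write $\mathcal U=TK\hat T$ as in \eqref{mon}. Denote by $A^0,B^0,D^0$ the entries of $\mathcal U$ in the basis $\omega,e_2$. In this basis $K$ is upper triangular and $\Omega$ is the usual vacuum. The off-diagonal entry of $K$ contributes $zE_{12}T_{i1}\hat T_{2j}$ to $\mathcal U_{ij}$, and this term kills $\Omega$ if $i=j$. Thus, $A^0$ and $\hat D^0$ have the vacuum eigenvalues of a chain with diagonal $K$ \cite{Skl}, which are the first terms in \eqref{vac}. Twisting back we get $A=A^0-\kappa B^0$, $D=D^0+\kappa B^0$ and $B=B^0$. This proves \eqref{vac}.

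Next, $B=\sum_{i,j}T_{1i}K_{ij}\hat T_{j2}$. In any off-diagonal term of $T_{1i}$ or $\hat T_{j2}$, the changed site with the largest number goes from $e_1$ to $e_2$. Hence, all these operators are triangular in one lexicographic order. Only $zE_{12}T_{11}\hat T_{22}$ contributes to the diagonal, and it gives the polynomials \eqref{bspec}. They are distinct for regular $\bt$, so the commuting family $b(z)$ is diagonalizable.
\end{proof}

\begin{prop}\label{P-one}
If $\bt$ is regular and $\bw$ solves the Baxter equation, then $t(z)\Phi(\bw)=\Lambda(z)\Phi(\bw)$.
\end{prop}

\begin{proof}
Fix $h$. By \eqref{bspec}, $\langle h|\Phi(\bw)=c_h\prod_iQ(z_i)$, where $c_h$ is a nonzero multiple of $\langle h|\Omega$ and does not depend on $\bw$. Let $z$ be $z_j$ or $-z_j-1$. Then $\langle h|B(z)=0$, so both the unwanted terms of \eqref{comm} and the extra terms of \eqref{vac} disappear. From \eqref{tAD} we obtain
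\[
\langle h|t(z)\Phi(\bw)=c_h\bigl[\fa(z)Q(z-1)+\fa(-z-1)Q(z+1)\bigr]\prod_{i\ne j}Q(z_i).
\]
This holds for generic $\bw$, and hence for all $\bw$. Since $q(z)q(z+1)=0$ at our point, the bracket equals $\Lambda(z)Q(z_j)$.

Thus, the polynomial $\langle h|(t(z)-\Lambda(z))\Phi(\bw)$ has $2L$ zeros. It also vanishes at $z=0$ and $z=-1$, and these $2L+2$ points are distinct by \eqref{reg}. The leading terms of $t$ and $\Lambda$ cancel, so its degree is at most $2L+1$. Therefore, it is zero.
\end{proof}

\begin{prop}\label{P-conv}
Let $\bt$ be regular and let $\Lambda$ be an eigenvalue of $t$. Suppose that a polynomial $Q$ of the form \eqref{Phi} satisfies
\begin{equation}\label{Qlin}
Q(a)\ne0,\qquad \frac{Q(a-s)}{Q(a)}=\frac{s\Lambda(a)}{\fa(a)},\qquad a\in\bt .
\end{equation}
Then the Baxter equation holds with this $\Lambda$, and $\Phi(\bw)\ne0$.
\end{prop}

\begin{proof}
By \eqref{tY}, the ratio $y(a)=\Lambda(a)/\fa(a)$ is an eigenvalue of $Y(a)$, and $y(a)y(-a)=1$. Since $Q(a-1)=Q(-a)$, conditions \eqref{Qlin} extend to all $a\in\pm\bt$. The difference of the two sides of \eqref{Bax} is a polynomial in $\lambda$ of degree at most $2L$. It vanishes at $\lambda=0$ and at the $2L$ points $\lambda=a(a+1)$, so it is zero. Finally, all $Q(z_j)$ are nonzero, and $c_h\ne0$ for some $h$.
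\end{proof}

\section{Nested Bethe vectors}\label{S-nest}

We return to the general decomposition \eqref{blocks}. Put
\[
\nu_k=\tfrac12s_k\dim V_k,\qquad \xi_k=\xi-\tfrac12\sum_{i<k}\str_{V_i}E,\qquad \xi'_k=\xi'-\tfrac12\sum_{i<k}\str_{V_i}E' .
\]
We introduce sets of Bethe roots $\bv^1,\dots,\bv^{\ell-1}$, and we put $\bv^0=\bt$ and $\bv^\ell=\emptyset$. Let $q_k(z)=\prod_{v\in\bv^k}(z^2-v^2)$.

The $k$th {\it block chain} is the chain \eqref{mon} built on $V_k$, with the inhomogeneities $\bv^{k-1}\cup\bv^k$ and the parameters $\xi_k,\xi_k'$. If $\dim V_k=2$, we attach to it one more set $\bw^k$ of $\#\bv^{k-1}+\#\bv^k$ roots. We denote by $\Phi_k$ and $\Lambda_k$ the vector \eqref{Phi} and the polynomial \eqref{Bax} of this chain. If $\dim V_k=1$, then $\Phi_k$ is a basis vector of its one-dimensional space of states. Define
\begin{equation}\label{tauk}
\tau_k(z)=\begin{cases}
\dfrac{s_k(\xi_k+\epsilon_kz)(\xi'_k+\epsilon'_kz)}{z(2z+s_k)}\,\dfrac{q_{k-1}(z+s_k)}{q_{k-1}(z)}\,\dfrac{q_k(z-\nu_k)}{q_k(z+\nu_k)},&\dim V_k=1,\\[4mm]
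\dfrac{\Lambda_k(z)}{2z(z+s_k)\,q_{k-1}(z)\,q_k(z+s_k)},&\dim V_k=2.
\end{cases}
\end{equation}
The {\it Bethe equations} consist of the Baxter equations of all two-dimensional blocks and of the conditions
\begin{equation}\label{BE}
\Res_{z=v}\bigl[\tau_k(z-\nu_k)+\tau_{k+1}(z)\bigr]=0,\qquad v\in\bv^k,\quad k=1,\dots,\ell-1.
\end{equation}
The number of equations equals the number of roots.

We call the roots {\it admissible} if two conditions hold for each $k\ge1$. First, $\bv^k$ satisfies \eqref{reg} with the parameters $\xi_{k+1},\xi'_{k+1}$. Second, for $a\in\bv^{k-1}$ and $v\in\bv^k$ the numbers $a\pm v$ differ from $\pm\nu_k$, and also from $0$ if $\dim V_k=2$. Note that this allows $\theta_1=\dots=\theta_L=0$.

The Bethe vector $\Psi$ is defined by recursion over $\ell$. For $\ell=1$ it is $\Phi_1$. For $\ell>1$ we abbreviate
\[
U=V_1,\quad W=V_2\oplus\dots\oplus V_\ell,\quad s=s_1,\quad\nu=\nu_1,\quad\bv=\bv^1,\quad M=\#\bv,\quad\zeta=\xi_2,\quad\zeta'=\xi'_2 .
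\]
The {\it $W$-chain} is built on $W$, with the inhomogeneities $\bv$ and the parameters $\zeta,\zeta'$. Let $\Psi_W$ be its Bethe vector.

Consider {\it mixed words}, that is, signed permutations of $(\theta_1,\dots,\theta_L,v_1,\dots,v_M)$. A $\theta$-letter carries the space $U$, and a $v$-letter carries $U^*\otimes W$. Moves that involve only $\theta$-letters are given by \eqref{moves}. The other moves are
\begin{equation}\label{mixed}
\begin{aligned}
&\text{exchange of a $\theta$-letter and a $v$-letter:}&S(x)&=1-\frac{\Pi}{x+\nu},\\
&\text{exchange of two $v$-letters:}&\Sigma(x)&=(x+P^W)(x-P^*)^{-1},\\
&\text{left reflection $-v\to v$:}&\Gamma(v)&=-(\zeta+vE)(\zeta+vE^*)^{-1},\\
&\text{right reflection $v\to-v$:}&\Gamma'(v)&=-(\zeta'+vE')(\zeta'+vE'^*)^{-1}.
\end{aligned}
\end{equation}
Here $x$ is the left letter minus the right one. The operator $\Pi$ acts on $U\otimes U^*=\End U$ by $\phi\mapsto\str\phi\cdot1$. The operators $P^W$ and $P^*$ permute the two copies of $W$ and of $U^*$. The matrices $E,E'$ act on $W$, and their transposes $E^*,E'^*$ act on $U^*$.

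If $\dim U=1$, then $\Pi=P^*=s$, and $E^*,E'^*$ are signs. If $\dim U=2$, we identify $U^*$ with $U$ by means of the determinant form. Then $\Pi=s-P$, $P^*=P$, $E^*=-E$, $E'^*=-E'$, and also $\zeta=\xi$, $\zeta'=\xi'$. This gives
\begin{equation}\label{ident}
S(x)=\frac{R(x)}{x+s},\qquad (x-P^*)^{-1}=\frac{R(x)}{x^2-1},\qquad(\zeta+vE^*)^{-1}=\frac{K(v)}{\xi^2-v^2},
\end{equation}
and similarly at the right end.

In both cases, every move is a tensor product of a move of the first block chain and a move of the $W$-chain (or the identity), multiplied by a scalar function $\varphi$ of its argument. This function depends only on the kinds of the letters, and $\varphi(x)\varphi(-x)=1$. Hence, the Coxeter relations hold again. A vector $F$ given on the initial mixed word extends to all mixed words, and we obtain transport operators $\cY(a)$ and $\cY(v)$.

Let $\fe_{av}$ contract the space $U$ of the letter $a$ with the space $U^*$ of the letter $v$, and put the space $W$ of $v$ in the place of $a$:
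\[
\fe_{av}:\ U\otimes U^*\otimes W\to W\subset V,\qquad\phi\otimes f\mapsto\str\phi\cdot f .
\]
For a word $\mathbf a=(a_1,\dots,a_L)$ we set
\begin{equation}\label{Psi}
\Psi(\mathbf a)=\sum_{i_1<\dots<i_M}\ \sum_{\mathbf v}\ \prod_{k=1}^M\frac{\fe_{a_{i_k}\mathrm v_k}}{a_{i_k}-\mathrm v_k+\nu}\;F(a_1,\dots,a_{i_1},\mathrm v_1,\dots,a_{i_M},\mathrm v_M,\dots,a_L).
\end{equation}
Here $\mathbf v=(\mathrm v_1,\dots,\mathrm v_M)$ runs over the signed permutations of $\bv$, and $\mathrm v_k$ is inserted immediately after $a_{i_k}$. The {\it Bethe vector} $\Psi\in V^{\otimes L}$ is \eqref{Psi} for
\[
\mathbf a=(\theta_1,\dots,\theta_L),\qquad F=\Phi_1\otimes\Psi_W .
\]
Only the moves \eqref{mixed} are needed to compute it, and $\Phi_1$ is a polynomial in $\bt$. Therefore, $\Psi$ is regular at all admissible roots, including the homogeneous limit.

\begin{prop}\label{P-glue}
Let $\bt$ be regular and the roots admissible. Suppose that $\cY(v)F=F$ for $v\in\pm\bv$, and $\cY(a)F=y(a)F$ for $a\in\pm\bt$. Then the vector \eqref{Psi} satisfies $Y(a)\Psi=y(a)\Psi$.
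\end{prop}

This is proved in appendix~\ref{A-proof}. We can now state the main result.

\begin{thm}\label{T-main}
Let $EE'$ be diagonalizable, and consider an admissible solution of the Bethe equations. Suppose that either $\bt$ is regular, or $\bt$ is arbitrary and the solution is isolated. Then
\begin{equation}\label{eig}
t(z)\Psi=z(2z+N)\,q_0(z)\sum_{k=1}^\ell\tau_k(z+\nu_1+\dots+\nu_{k-1})\;\Psi .
\end{equation}
\end{thm}

\begin{proof}
Let first $\bt$ be regular. We may assume that $\Psi\neq0$. We use induction over $\ell$, and we prove in addition that the sum in \eqref{eig} has the same residues at $\pm\bt$ as $\tau_1$. For $\ell=1$ the statement is proposition~\ref{P-one}, or an identity between numbers if $\dim V_1=1$.

Let $\ell>1$, and let $\tau_W(z)$ be the eigenvalue of the operator $\tau$ of the $W$-chain on $\Psi_W$. By the induction hypothesis, the sum in \eqref{eig} equals $\tau_1(z)+\tau_W(z+\nu)$, and $\tau_W$ can replace $\tau_2$ in \eqref{BE} for $k=1$.

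We compute the transport operators on $F$. Let $a\in\pm\bt$. If $\dim U=1$, then $\cY(a)$ is the number
\[
y(a)=\frac{(\xi+\epsilon_1a)(\xi'+\epsilon_1'a)}{(\xi+a)(\xi'+a)}\,\frac{q_1(a-\nu)}{q_1(a+\nu)}\,{\prod_{b\in\bt}}'\,\frac{(a+s)^2-b^2}{(a+1)^2-b^2}.
\]
If $\dim U=2$, then \eqref{ident}, \eqref{tY} and proposition~\ref{P-one} give the eigenvalue
\[
y(a)=\frac{\Lambda_1(a)}{(2a+2s)(\xi+a)(\xi'+a)\,q_1(a+s)\,\prod'_{b\in\bt}((a+1)^2-b^2)}.
\]
Comparing with \eqref{tauk}, we find in both cases
\begin{equation}\label{resa}
\chi(a)\,y(a)=\Res_{z=a}\tau_1(z).
\end{equation}

Now let $v\in\pm\bv$ and $\Delta=2v^2\prod'_{u\in\bv}(v^2-u^2)$. The two minus signs in $\Gamma$ and $\Gamma'$ cancel in $\cY(v)$. Collect in $\cY(v)$ the factors $x+P^W$, $\zeta+vE$ and $\zeta'+vE'$. By lemma~\ref{L-PF}, their product acts on $\Psi_W$ as $\Delta\Res_{z=v}\tau_W(z)$. The product of the remaining factors acts on $\Phi_1$. The eigenvalue of its inverse is
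\[
\begin{aligned}
&(\zeta+\epsilon_1v)(\zeta'+\epsilon'_1v)\,\frac{q_0(v+\nu)}{q_0(v-\nu)}\,{\prod_{u\in\bv}}'\bigl((v-s)^2-u^2\bigr),&&\dim U=1,\\
&\frac{\Lambda_1(-v)}{(2s-2v)\,q_0(v-s)},&&\dim U=2 .
\end{aligned}
\]
In the second line we used that the inverse is the transport of the letter $-v$, and applied \eqref{tY}. Since $\Lambda_1(-v)=\Lambda_1(v-s)$, both expressions equal $-\Delta\Res_{z=v}\tau_1(z-\nu)$. Thus,
\begin{equation}\label{resv}
\cY(v)F=-\frac{\Res_{z=v}\tau_W(z)}{\Res_{z=v}\tau_1(z-\nu)}\;F .
\end{equation}
Equations \eqref{BE} now give $\cY(v)F=F$ for $v\in\bv$. The same holds for $-v$, because $\cY(v)\cY(-v)=1$. By proposition~\ref{P-glue} and lemma~\ref{L-PF}, $\Psi$ is an eigenvector of $\tau(z)$, and the eigenvalue has the residues \eqref{resa} at $\pm\bt$.

It remains to compare this eigenvalue with $\tau_1(z)+\tau_W(z+\nu)$. The function $\tau_1$ tends to $\frac12\str_UG$ at infinity. It has at most simple poles at $\pm\bt$, at $\pm\bv-\nu$, and at $0$ and $-\nu$. The residues at the last two points are
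\[
\xi\xi'\,q_0(1)/q_0(0)\qquad\text{and}\qquad-\zeta\zeta'\,q_1(1)/q_1(0).
\]
On the other hand, \eqref{PF} for the $W$-chain reads
\[
\tau_W(z+\nu)=\frac12\str_WG+\frac{\zeta\zeta'q_1(1)}{(z+\nu)\,q_1(0)}-\frac{\hat\xi\hat\xi'}{z+N/2}+(\text{simple poles at }\pm\bv-\nu).
\]
This function is regular at $\pm\bt$. In the sum, the pole terms at $-\nu$ cancel, and those at $\pm\bv-\nu$ cancel by \eqref{resv}. What is left is exactly the eigenvalue of \eqref{PF}. This completes the induction.

Finally, let $\bt$ be arbitrary and the solution isolated. An isolated zero of a holomorphic system with as many equations as unknowns persists under small perturbations. Hence, our solution is a limit of admissible solutions with regular $\bt$. Both sides of \eqref{eig} are continuous, and we pass to the limit.
\end{proof}

\section{Completeness}\label{S-compl}

Theorem~\ref{T-main} does not exclude that a particular $\Psi$ vanishes. We now show that there are enough nonzero Bethe vectors. We follow them in an asymptotic zone, an approach used for closed chains by Tarasov and Varchenko \cite{TV}.

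\begin{thm}\label{T-compl}
Let $G=EE'$ have a simple spectrum, and let the one-dimensional blocks come first in \eqref{blocks}. Suppose that
\begin{equation}\label{gen}
\sigma_k\ne2g_l^{\pm1},\qquad\sigma_k\sigma_l\ne4
\end{equation}
for all two-dimensional blocks with $k<l$. Then for any $\xi,\xi'$, and for $\bt$ in a nonempty Zariski open set, $t(z)$ has a simple spectrum and an eigenbasis that consists of Bethe vectors of admissible solutions.
\end{thm}

If $E$ and $E'$ are Hermitian, then $-2<\sigma_k<2$ and $g_l$ is not real, so \eqref{gen} always holds. Hermitian pairs with a simple spectrum of $G$ exist for all $m$ and $n$.

\begin{proof}
Fix numbers $\vartheta_j$ such that all $\pm\vartheta_j$ are distinct. Let $\theta_j=\vartheta_j/\eps+O(1)$, where the remainder is holomorphic at $\eps=0$. All moves \eqref{moves} are holomorphic at $\eps=0$, and $Y(\theta_j)$ tends to $G$ acting on the $j$th factor. The joint spectrum of these limits is simple.

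Denote by $f_\mu$ the eigenvector of $G$ with the eigenvalue $\mu$. For each sequence $\mu_1,\dots,\mu_L$ and small $\eps$, the transfer matrix has a unique eigenline that tends to the line of $f_{\mu_1}\otimes\dots\otimes f_{\mu_L}$. We claim that it is spanned by a Bethe vector of an admissible solution.

The claim implies the theorem. Indeed, the set of $\bt$ for which the conclusion holds is constructible. If it contained no Zariski open set, it would lie in a hypersurface. This is impossible, since it contains $\bar\vartheta/\eps$ for generic $\bar\vartheta$ and all small $\eps$.

We prove the claim by induction over $\ell$, in the notation of section~\ref{S-nest}. Let $I$ be the set of $j$ such that $f_{\mu_j}\in W$. For $\ell=1$ this set is empty, and the argument below needs no induction hypothesis. Introduce the function
\begin{equation}\label{X}
X(\eta)=\frac12\str_U\frac{\eta+G}{\eta-G}=\begin{cases}\dfrac s2\,\dfrac{\eta+\epsilon_1\epsilon_1'}{\eta-\epsilon_1\epsilon_1'},&\dim U=1,\\[3mm] s\,\dfrac{\eta^2-1}{\eta^2-\sigma_1\eta+1},&\dim U=2.\end{cases}
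\end{equation}
For $j\in I$ we have
\begin{equation}\label{Xprop}
X(\mu_j)\ne\pm\nu,\qquad X'(\mu_j)\ne0 .
\end{equation}
This is evident for $\dim U=1$, and it is equivalent to \eqref{gen} for $\dim U=2$. In the latter case $\mu_j\ne\pm1$, due to the order of the blocks. Together with $\sigma_1\ne2$ this gives
\begin{equation}\label{Xprop2}
X(\mu_j)\ne0,\qquad X(\mu_j)\ne s\,\frac{\mu_j+1}{\mu_j-1}\qquad(\dim U=2).
\end{equation}

{\it Step 1: the roots $\bv$.} We look for them in the form $v_j=\theta_j+x_j$, $j\in I$, with $x_j$ close to $X(\mu_j)$. Such roots are admissible for small $\eps\neq0$. All moves \eqref{mixed} are holomorphic in $(\eps,x)$ up to $\eps=0$. At $\eps=0$ every exchange is the identity, except for those of $\theta_j$ with $v_j$ and of $-\theta_j$ with $-v_j$.

Write $\cY(v_j)=\cY_U(v_j)\otimes Y_W(v_j)$, where $Y_W$ is the transport operator of the $W$-chain. The operators $Y_W(v_j)$ have a holomorphic joint eigenvector $F_W$, which equals $\bigotimes_{j\in I}f_{\mu_j}$ at $\eps=0$. We denote its eigenvalues by $\mu_j(\eps,x)$, so that $\mu_j(0,x)=\mu_j$.

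Consider the commuting operators $\cY(\theta_j)$ and $\cY_U(v_j)$ at $\eps=0$. If $j\notin I$, then $\cY(\theta_j)$ is $G$ acting on the $j$th copy of $U$. If $j\in I$, then both operators act on the copy of $U\otimes U^*=\End U$ that belongs to the pair $\theta_j,v_j$:
\[
\cY(\theta_j)\phi=G\cdot S(-x_j)\phi,\qquad\cY_U(v_j)\phi=S(x_j)(\phi\,G^{-1}).
\]
Their product is $\phi\mapsto G\phi G^{-1}$. It is diagonalizable, and its fixed space consists of the matrices commuting with $G$. On this space $\cY(\theta_j)$ is a rank one perturbation of the multiplication by $G$, and its characteristic polynomial is
\[
\det{}_U(\eta-G)\;\frac{X(\eta)-x_j}{\nu-x_j}.
\]
By \eqref{Xprop}, this polynomial has a simple root $\eta=X^{-1}(x_j)$ near $\mu_j$. The corresponding eigenvector is
\begin{equation}\label{phi}
\phi_j=(1-\eta G^{-1})^{-1},\qquad\str\phi_j=\nu-x_j .
\end{equation}

Thus, the tensor product of $f_{\mu_j}$ ($j\notin I$) and $\phi_j$ ($j\in I$) belongs to an algebraically simple joint eigenvalue. It extends to a holomorphic joint eigenvector $F_U$. Let $1/\eta_j(\eps,x)$ be the eigenvalue of $\cY_U(v_j)$ on it. For $F=F_U\otimes F_W$ the conditions $\cY(v_j)F=F$ read
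\[
\eta_j(\eps,x)=\mu_j(\eps,x),\qquad j\in I .
\]
At $\eps=0$ they become $X^{-1}(x_j)=\mu_j$. The implicit function theorem gives a holomorphic solution $x_j(\eps)$. With this choice of $\bv$, the induction hypothesis shows that $F_W$ is proportional to a nonzero Bethe vector $\Psi_W$.

{\it Step 2: the roots $\bw^1$.} Let $\dim U=2$. By lemma~\ref{L-PF}, $F_U$ is an eigenvector of the first block chain, with some eigenvalue $\Lambda$. We must solve \eqref{Qlin} at the points $\theta_j$ and $v_j$. By \eqref{tY} and \eqref{ident}, the ratio $s\Lambda/\fa$ at these points differs from the eigenvalue of $\cY(\theta_j)$ or $\cY_U(v_j)$ by a holomorphic factor that equals $1$ at $\eps=0$. Hence, it tends to $\mu_j$ at $\theta_j$ and to $1/\mu_j$ at $v_j$.

We look for a solution in the form
\[
Q(z)=\pm\prod_{j=1}^L\pi_j(z-\theta_j)\,\pi_j(-z-s-\theta_j),
\]
where $\pi_j$ is a monic polynomial of degree $1$ for $j\notin I$ and of degree $2$ for $j\in I$. At $\eps=0$ the equations decouple:
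\begin{equation}\label{pi}
\pi_j(-s)=\mu_j\,\pi_j(0),\qquad\text{and, for }j\in I,\quad\pi_j(x_j-s)=\mu_j^{-1}\pi_j(x_j).
\end{equation}
For $j\notin I$ the only solution is $\pi_j(z)=z-s/(\mu_j-1)$, and $\pi_j(0)\ne0$.

Let $j\in I$. A nonzero constant does not solve \eqref{pi}. A monic quadratic solution that vanishes at $0$ must be $z(z+s)$, and one that vanishes at $x_j$ must be $(z-x_j)(z-x_j+s)$. Substituting either of these, or a polynomial of degree one, into \eqref{pi}, we obtain $x_j=s(\mu_j+1)/(\mu_j-1)$. This is excluded by \eqref{Xprop2}. Hence, \eqref{pi} is a nondegenerate linear system for the coefficients of $\pi_j$, and its solution vanishes neither at $0$ nor at $x_j$.

The implicit function theorem now solves \eqref{Qlin} for small $\eps$. By propositions~\ref{P-one} and~\ref{P-conv}, the Baxter equation holds and $\Phi_1$ is a nonzero eigenvector with the eigenvalue $\Lambda$. This eigenvalue is simple, so $\Phi_1$ is proportional to $F_U$. The last conclusion is trivial if $\dim U=1$.

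{\it Step 3: the vector.} In view of \eqref{resv}, we have found an admissible solution of all the Bethe equations. Its Bethe vector is a nonzero multiple of \eqref{Psi} with $F=F_U\otimes F_W$. As $\eps\to0$, the vector $F$ stays bounded on all mixed words. Every term of \eqref{Psi} contains a factor of order $\eps$, except for the one in which each $v_j$ follows its own $\theta_j$. By \eqref{phi}, this term tends to $\pm f_{\mu_1}\otimes\dots\otimes f_{\mu_L}$. Together with theorem~\ref{T-main}, this proves the claim.
\end{proof}

\section*{Conclusion}

We have constructed Bethe vectors of the $\mathfrak{gl}(m|n)$-invariant open chain for any pair of even boundary involutions with a diagonalizable product. Each angle between the boundaries is handled by one twisted operator $B$ and one inhomogeneous Baxter equation. Each surviving $U(1)$ charge gives an ordinary family of Bethe roots.

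Some questions remain open. For the homogeneous Hamiltonian \eqref{Ham}, we proved that every isolated admissible solution gives an eigenvector or zero, but we did not prove that these vectors span the space of states. Nor did we prove completeness when $EE'$ has multiple eigenvalues, in which case a non-abelian symmetry can survive. It would also be interesting to treat trigonometric $R$-matrices. They are not invariant under constant twists, so a replacement for the decomposition \eqref{blocks} is needed.

\appendix
\section{Proof of proposition~\ref{P-glue}}\label{A-proof}

We must show that the vectors $\Psi(\mathbf a)$ defined by \eqref{Psi} are related by the exchange and the left reflection \eqref{moves}, and that they satisfy \eqref{Ydef}. The definitions of $\fe$ and $\Pi$ imply
\begin{equation}\label{erel}
\fe_{av}\Pi_{av}=2\nu\,\fe_{av},\qquad\fe_{av}E'_a\Pi_{av}=\str_UE'\cdot\fe_{av},\qquad\fe_{av}\Pi_{bv}=\fe_{av}P_{ab}=P_{ab}\,\fe_{bv}.
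\end{equation}
In each computation below we fix the part of the mixed word that is not displayed. Its contractions commute with all operators that we use, and we omit them.

\medskip
{\it Exchange.} Let $a,b$ be neighbors in $\mathbf a$, and put $x=a-b$ and $P=P_{ab}$. We need to prove that
\begin{equation}\label{need}
(x+P)\Psi(a,b)=(x+1)\Psi(b,a).
\end{equation}
We group the terms of \eqref{Psi} according to the number of $v$-letters attached to $a$ and $b$. If there are none, then \eqref{need} is the exchange relation for $F$.

Suppose that there is one letter $v$. It is attached either to $a$ or to $b$. Put
\[
\alpha=a-v+\nu,\qquad\beta=b-v+\nu,\qquad Z=\alpha\,\fe_{bv}+\beta\,\fe_{av},\qquad F_0=F(a,b,v).
\]
Since $F(a,v,b)=(1-\Pi_{bv}/\beta)F_0$, relations \eqref{erel} give
\[
\alpha\beta\,\Psi(a,b)=(Z-P\fe_{bv})F_0,\qquad\alpha\beta\,\Psi(b,a)=(Z-P\fe_{av})\frac{x+P}{x+1}F_0 .
\]
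We have $P\fe_{av}P=\fe_{bv}$ and $\alpha-\beta=x$. Therefore, $PZ-ZP=xP(\fe_{bv}-\fe_{av})$, and
\[
(x+P)(Z-P\fe_{bv})-(Z-P\fe_{av})(x+P)=PZ-ZP-xP(\fe_{bv}-\fe_{av})=0 .
\]
This is \eqref{need}.

Suppose that there are two letters $v_1,v_2$. They appear in both orders. Put
\[
u_i=v_i-\nu,\qquad\delta=v_1-v_2,\qquad\fe=\fe_{av_1}\fe_{bv_2},\qquad F_0=F(a,b,v_1,v_2).
\]
Let $p=P^*$ and $r=P^W$ act on these two letters. They are commuting involutions, and
\[
\fe P=\fe p,\qquad P\fe=\fe r,\qquad\fe_{av_2}\fe_{bv_1}=\fe pr .
\]
Define
\[
\psi(a,b)=(a-u_2)(b-u_1-p)+pr\,\Sigma(\delta)\,(a-u_1)(b-u_2-p),\qquad\Sigma(\delta)=\frac{\delta+r}{\delta-p}.
\]
Up to the common factor $\prod_i(a-u_i)^{-1}(b-u_i)^{-1}$, relations \eqref{erel} give
\[
\Psi(a,b)=\fe\,\psi(a,b)F_0,\qquad\Psi(b,a)=\fe\,pr\,\psi(b,a)\frac{x+p}{x+1}F_0 .
\]
Thus, \eqref{need} follows from the identity
\begin{equation}\label{psi}
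(x+r)\,\psi(a,b)=pr\,(x+p)\,\psi(b,a),
\end{equation}
which can be checked on the joint eigenspaces of $p$ and $r$. If $r=p$, then the coefficients of $a$ and of $b$ in $\psi(a,b)$ differ by $\Sigma(\delta)(\delta-p)-(\delta+p)=0$. Hence, $\psi$ is symmetric and \eqref{psi} holds. If $r=-p$, then $\Sigma=1$ and $\psi(a,b)=-\delta(x+p)$. In this case both sides of \eqref{psi} equal $\delta(1-x^2)$.

\medskip
{\it Right reflection.} Let $a$ be the last letter of $\mathbf a$. For the terms in which no $v$-letter is attached to $a$, equation \eqref{Ydef} is just $\cY(a)F=y(a)F$. The other terms come in pairs, with the attached letters $v$ and $-v$. Put $\fe=\fe_{av}$ and $c=1/((\xi'+a)y(a))$. By \eqref{erel},
\begin{equation}\label{flip}
\frac{\fe F(a,v)}{a-v+\nu}=-\frac{\fe F(v,a)}{v-a+\nu}.
\end{equation}
We apply this to the letter $-a$, and use
\[
F(\pm v,-a)=c\,K'_a(a)\,S(a\mp v)\,F(a,\pm v).
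\]
The pair of terms then contributes
\[
\Psi(a)=\sum_\pm\frac{\fe F(a,\pm v)}{a\mp v+\nu},\qquad\Psi(-a)=-c\sum_\pm\frac{\fe\,K'_a(a)\,S(a\mp v)\,F(a,\pm v)}{a\pm v+\nu}.
\]
Note that $\fe E'_a=\fe E'^*$ and $E'_a\fe=\fe E'$, where the last $E'$ acts on $W$. Using \eqref{erel} once more we obtain
\begin{equation}\label{refl}
c\,K'_a(a)\Psi(a)-\Psi(-a)=\frac{c\,\fe\bigl[J(v)F(a,v)+J(-v)F(a,-v)\bigr]}{(a+\nu)^2-v^2},
\end{equation}
where
\[
\begin{aligned}
J(v)&=(\xi'+aE')(a+v+\nu)+(\xi'+aE'^*)(a-v+\nu)-2\nu\xi'-a\str_UE'\\
&=a\bigl[2\zeta'+(a+\nu)(E'+E'^*)+v(E'-E'^*)\bigr].
\end{aligned}
\]
The hypothesis $\cY(v)F=F$ means that $F(a,-v)=\Gamma'(v)F(a,v)$. The involutions $E'$ and $E'^*$ commute, so we again pass to their joint eigenspaces. If $E'^*=E'$, then $J$ is even in $v$ and $\Gamma'(v)=-1$. If $E'^*=-E'$, then $J(v)=2a(\zeta'+vE')$ and $\Gamma'(v)=-(\zeta'+vE')(\zeta'-vE')^{-1}$. In both cases $J(v)+J(-v)\Gamma'(v)=0$. Hence, \eqref{refl} vanishes, which proves \eqref{Ydef}.

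\medskip
{\it Left reflection.} Reverse all words and change the signs of all letters. This preserves the exchange moves, and it interchanges the two reflections together with the primed and unprimed parameters. By \eqref{flip}, it preserves formula \eqref{Psi} up to the sign $(-1)^M$. The vector $F$ obeys the left reflections by construction. Therefore, the previous computation with $y(a)=1$ gives
\[
\Psi(a,\dots)=\frac{K_a(a)}{\xi+a}\,\Psi(-a,\dots).
\]
This completes the proof of proposition~\ref{P-glue}.\qed

\end{document}
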